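\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\cone}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\title{A connectivity partition theorem for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{connectivity, infinite graph, vertex partition, end}

\begin{document}

\begin{abstract}
Answering a question of Gy\H{o}ri, Thomassen and Szegedy showed that every finite graph of sufficiently large connectivity can be partitioned into two $k$-connected induced subgraphs. The proof relies on Mader's theorem that large degrees force $k$-connected subgraphs, which is false for infinite graphs.

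We settle Gy\H{o}ri's problem for infinite graphs. For all $k,t\geq 2$, we show that every infinite $(tk+12k^2)$-connected graph, of any cardinality, can be partitioned into $t$ induced subgraphs that are $k$-connected. The term $tk$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Mader~\cite{mader} (see also~\cite[Theorem 1.4.3]{diestel}), density alone forces highly connected subgraphs in finite graphs:
\begin{equation}\label{eq:mader}
\parbox{0.8\textwidth}{\emph{Every finite graph of average degree at least $4k$ has a $k$-connected subgraph.}}
\tag{$\ast$}
\end{equation}
Gy\H{o}ri asked whether every graph of large enough connectivity can be split into two parts that are both highly connected. For finite graphs this was confirmed by Thomassen and, independently, by Szegedy:

\begin{thm}[\cite{thomassen83}]\label{thm:finite}
There is a function $f$ such that the vertex set of every finite $f(k)$-connected graph can be partitioned into two sets that induce $k$-connected subgraphs.
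\end{thm}

\noindent
Hajnal~\cite{hajnal} obtained a linear bound on $f$. K\"uhn and Osthus~\cite{kuhnosthus} showed that, for a larger function $f$, one can also require every vertex of the first set to have $k$ neighbours in the second.

Theorems about highly connected finite graphs need not survive the passage to infinite graphs. Aharoni and Thomassen~\cite{aharonithomassen} constructed infinite graphs of arbitrarily large finite connectivity without two edge-disjoint spanning trees. On the positive side, Thomassen~\cite{thomassen16} proved that all $8k$-edge-connected graphs have $k$-arc-connected orientations. Recent work of this kind concerns packings of Steiner trees~\cite{aurichi} and independent spanning trees~\cite{monteiro}.

To our knowledge, it has remained open whether Theorem~\ref{thm:finite} holds for infinite graphs. Its proof splits the graph into two parts of large minimum degree and applies~\eqref{eq:mader} to both. But an infinite graph of large minimum degree may be a tree. Nor can one pass to finite subgraphs: there are graphs of arbitrarily large connectivity that have no finite $6$-connected subgraph. The closest earlier result is due to Stein~\cite{stein}, who recovered~\eqref{eq:mader} for infinite graphs in which both the vertices and the ends have large degree. This yields one $k$-connected subgraph. It does not yield two disjoint ones, since a partition that preserves large vertex degrees can create ends of degree~$1$.

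Here we solve Gy\H{o}ri's problem for infinite graphs of every cardinality, and for any finite number of parts:

\begin{thm}\label{thm:main}
Let $k,t\geq 2$. The vertex set of every infinite $(tk+12k^2)$-connected graph can be partitioned into $t$ sets that induce $k$-connected subgraphs.
\end{thm}

\noindent
Together with Theorem~\ref{thm:finite} this gives:

\begin{cor}
There is a function $f$ such that the vertex set of every $f(k)$-connected graph, finite or infinite, can be partitioned into two sets that induce $k$-connected subgraphs.
\end{cor}

As for finite graphs, disjoint $k$-connected subgraphs are easily extended to a partition. The difficulty lies in finding them, and we deduce Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:disjoint}
Let $k,t\geq 2$ and let $G$ be an infinite graph. If $G$ is $(tk+12k^2)$-connected, or if $G$ is locally finite and $12k^2$-connected, then $G$ has $t$ disjoint $k$-connected subgraphs.
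\end{thm}

The main case is that of a sparse graph with one end. There we fix a forest in which every vertex has $2k-1$ children, and measure by a majority rule how much a path obstructs this forest. If any two cones of the forest can be joined with arbitrarily little obstruction, we build the subgraphs simultaneously. Otherwise, we enlarge two cones that cannot be joined in this way, so slowly that they never meet.

Section~\ref{sec:preliminaries} contains notation and basic tools. The forest is constructed in Section~\ref{sec:forest}, and the main case is treated in Section~\ref{sec:forcing}. Section~\ref{sec:proof} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:disjoint}. In Section~\ref{sec:necessity} we show that the term $tk$ is needed and that the strengthening of K\"uhn and Osthus fails for infinite graphs.

\section{Preliminaries}\label{sec:preliminaries}
Our terminology follows~\cite{diestel}. Graphs are simple, and paths and cycles are finite. A graph $G$ is \emph{$k$-connected} if it has more than $k$ vertices and $G-S$ is connected whenever $|S|<k$. For $Y\subseteq V(G)$, we write $N_G(Y)$ or $N(Y)$ for the set of vertices outside $Y$ that have a neighbour in $Y$. We put $\NN:=\{1,2,\dots\}$, $[n]:=\{1,\dots,n\}$ and $[0]:=\emptyset$. Throughout, $k\geq 2$ is a fixed integer.

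Besides~\eqref{eq:mader} and Menger's theorem, we need the marriage theorem for families of finite sets:

\begin{thm}[M.~Hall~\cite{hall}]\label{thm:hall}
A family of finite sets has a system of distinct representatives if, for every $n\in\NN$, the union of any $n$ of its members has at least $n$ elements.
\end{thm}

\subsection{Highly connected subgraphs}
The first proposition is the extension step from the proof of Theorem~\ref{thm:finite} in~\cite{thomassen83}. With Zorn's lemma it applies to infinite graphs.

\begin{prop}\label{prop:extend}
Let $G$ be a $(t(k-1)+1)$-connected graph with $t$ disjoint $k$-connected subgraphs. Then $V(G)$ can be partitioned into $t$ sets that induce $k$-connected subgraphs.
\end{prop}
\begin{proof}
The union of a chain of $k$-connected graphs is $k$-connected. By Zorn's lemma, there is a componentwise maximal tuple $(A_1,\dots,A_t)$ of disjoint sets inducing $k$-connected subgraphs. Suppose that $C_0:=V(G)\setminus\bigcup_{i\in[t]}A_i$ is non-empty.

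We define non-empty sets $C_0\supseteq C_1\supseteq\dots\supseteq C_t$. Given $C_{i-1}$, the graph $G_i:=G[A_i\cup C_{i-1}]$ is not $k$-connected, by maximality. So $G_i-S_i$ is disconnected for some $S_i\subseteq V(G_i)$ with $|S_i|<k$. As $G[A_i]-S_i$ is connected, some component of $G_i-S_i$ avoids $A_i$. Let $C_i$ be its vertex set.

Every $v\in N(C_t)$ lies in $A_i$ or in $C_{i-1}\setminus C_i$ for some $i\in[t]$, and then $v\in S_i$. Thus $\bigcup_{i\in[t]}S_i$ separates $C_t$ from the non-empty set $A_1\setminus S_1$. It has at most $t(k-1)$ vertices, a contradiction.
\end{proof}

The next criterion replaces~\eqref{eq:mader} in graphs with many ends. It is in the spirit of Stein's theorem~\cite{stein}.

\begin{prop}\label{prop:criterion}
Let $Q$ be a non-empty graph of minimum degree at least $2k^2$. Suppose that some finite set $I$ meets every non-empty set $Y\subseteq V(Q)$ with $|N(Y)|\leq 2k^2$. Then $Q$ has a $k$-connected subgraph.
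\end{prop}
\begin{proof}
For $Y\subseteq V(Q)$ put
\[
w(Y):=\sum_{v\in N(Y)}\min\{k,|N(v)\cap Y|\}.
\]
Among the non-empty sets $Y$ with $w(Y)\leq 2k(k-1)$, which include $V(Q)$, choose one with $|Y\cap I|$ minimum. Since $|N(Y)|\leq w(Y)\leq 2k^2-2k$, the degree condition gives $|Y|>k$. Let $T$ be the set of vertices outside $Y$ with at least $k$ neighbours in $Y$. We claim that $Q[Y\cup T]$ is $k$-connected.

If not, there is a partition $Y\cup T=S\cup V_1\cup V_2$ with $|S|<k$, with $V_1,V_2\neq\emptyset$, and without $V_1$--$V_2$ edges. Every vertex of $T$ has a neighbour in $Y\setminus S$, so both sets $Y_j:=Y\cap V_j$ are non-empty. As $N(Y_j)\subseteq N(Y)\cup S$, both meet $I$. Hence $|Y_j\cap I|<|Y\cap I|$ for $j=1,2$.

Now consider $w(Y_1)+w(Y_2)$. A vertex of $S$ contributes at most $2k$ to this sum, and a vertex of $Y\setminus S$ contributes nothing. A vertex of $T\setminus S$ has neighbours in only one of $Y_1,Y_2$, so it contributes at most $k$, its contribution to $w(Y)$. Any other vertex $v$ contributes at most $|N(v)\cap Y|$, which again is its contribution to $w(Y)$. Therefore
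\[
w(Y_1)+w(Y_2)\leq w(Y)+2k(k-1)\leq 4k(k-1),
\]
and one of $Y_1,Y_2$ contradicts the choice of $Y$.
\end{proof}

\subsection{Branching graphs}
A \emph{branching graph} is a non-empty graph $H$ with $V(H)\subseteq\NN$ in which each vertex $v$ is assigned exactly $2k-1$ neighbours larger than $v$, its \emph{children}, such that distinct vertices have disjoint sets of children. We call $v$ the \emph{parent} of its children. A path or ray is \emph{descending} if each of its vertices other than the first is a child of the preceding one. The \emph{descendants} of $v$ are the vertices that can be reached from $v$ by a descending path, including $v$ itself. They form the \emph{cone} $\cone{v}$. Since parents are unique, any two cones are nested or disjoint.

A set of vertices is \emph{closed} if it contains the children of all its elements. Non-empty closed sets are infinite. If $A$ is closed, then so is the vertex set of every component of $H[A]-[m]$, for every $m$. A non-empty closed set $A$ is \emph{cohesive} if $H[A]-[m]$ is connected for every $m\geq 0$. We call $H$ \emph{cohesive} if $V(H)$ is. Thus every cohesive set induces a cohesive branching graph.

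\begin{obs}\label{obs:cohesive}
Every cohesive branching graph $H$ is $k$-connected.
\end{obs}
\begin{proof}
Let $|S|<k$ and $S\subseteq[m]$. Every vertex outside $S$ has a child whose cone avoids $S$, so it is joined in $H-S$ to the connected graph $H-[m]$.
\end{proof}

\subsection{Captured vertices}
Let $P$ be a finite set of vertices of a branching graph. We define the vertices \emph{captured} by $P$ by downward recursion. No vertex larger than all elements of $P$ is captured, and
\begin{center}
$v$ is captured if and only if $v\in P$ or at least $k$ children of $v$ are captured.
\end{center}
So a vertex that is not captured has at least $k$ children that are not captured. We call $P$ \emph{$n$-light} if it captures no vertex in $[n]$. An $n$-light set avoids $[n]$ and is $m$-light for every $m\leq n$.

\begin{prop}\label{prop:capture}
Let $P$ and $Q$ be finite sets of vertices of a branching graph.
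\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{cap:local} $P$ captures $v$ if and only if $P\cap\cone{v}$ does. In that case $P$ meets $\cone{v}$.
\item\label{cap:meet} If $P$ and $Q$ capture a common vertex, then one of them contains a vertex captured by the other.
\item\label{cap:down} If $P$ is $n$-light and every vertex of $Q$ is a descendant of a vertex of $P$, then $P\cup Q$ is $n$-light.
\item\label{cap:far} If $P$ is $n$-light, then there is an $m$ such that the union of $P$ with any $m$-light set is $n$-light.
\end{enumerate}
\end{prop}
\begin{proof}
\ref{cap:local} The recursion for $v$ involves only vertices of $\cone{v}$, and the empty set captures nothing.

\ref{cap:meet} Let $v$ be the largest vertex captured by both sets. If $v\notin P\cup Q$, then each of them captures at least $k$ of the $2k-1$ children of $v$. So they capture a common child, contrary to the choice of $v$.

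\ref{cap:down} It suffices to show that every vertex captured by $P\cup Q$ is captured by $P$ or is a descendant of a vertex of $P$. Let $v$ be the largest counterexample. Then $v\notin P\cup Q$, so $v$ has a child $w$ that is captured by $P\cup Q$ but not by $P$. By the choice of $v$, the vertex $w$ is a descendant of a vertex of $P$. Since $w\notin P$, so is its parent $v$, a contradiction.

\ref{cap:far} Let $p:=\max(P\cup\{n\})$, and choose $m\geq p$ such that $[m]$ contains all children of vertices in $[p]$. Let $P'$ be $m$-light. We show that every vertex in $[p]$ captured by $P\cup P'$ is captured by $P$. Let $v$ be the largest counterexample. Then $v\notin P\cup P'$, so $v$ has a child $w$ that is captured by $P\cup P'$ but not by $P$. By the choice of $v$ we have $w>p$. Hence $\cone{w}$ avoids $P$, and $P'$ captures $w$ by~\ref{cap:local}. But $w\in[m]$, a contradiction.
\end{proof}

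\section{Constructing a branching graph}\label{sec:forest}
This section shows how branching graphs arise when finite $k$-connected subgraphs are absent. The vertex ordering comes from a standard argument on the colouring number, compare Erd\H{o}s and Hajnal~\cite{erdoshajnal}.

\begin{lem}\label{lem:forest}
Let $G$ be a countably infinite graph and let $X\subseteq V(G)$ be finite. Suppose that $G-X$ has no finite $k$-connected subgraph and only finitely many vertices of degree less than $12k^2$. Then $V(G)$ can be identified with $\NN$ such that, for some $n_0$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{for:degree} every vertex $v>n_0$ has at least $6k(2k-1)$ neighbours larger than $v$, and
\item\label{for:branch} $G-[n_0]$ is a branching graph for a suitable choice of children.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{eq:mader}, every non-empty finite subgraph of $G':=G-X$ has average degree less than $4k$. Call a finite set $Y\subseteq V(G')$ \emph{saturated} if every vertex of $G'-Y$ has at most $2k$ neighbours in $Y$. Adding to a finite set $Y$ a vertex with more than $2k$ neighbours in $Y$ decreases the non-negative integer $2k|Y|-|E(G'[Y])|$. So every finite set lies in a saturated one, and $V(G')$ is the union of saturated sets $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$.

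By repeatedly removing a vertex of minimum degree, we can order each set $Y_{i+1}\setminus Y_i$ such that every vertex has fewer than $4k$ earlier neighbours in this set. List $X$ first and then these sets one after the other. This identifies $V(G)$ with $\NN$ such that every vertex of $G'$ has fewer than $6k$ smaller neighbours in $G'$. Choose $n_0\geq|X|$ such that all vertices $v>n_0$ have degree at least $12k^2$ in $G'$. Since $12k^2-6k=6k(2k-1)$, we obtain~\ref{for:degree}.

For each $v>n_0$ fix a set $L(v)$ of exactly $6k(2k-1)$ larger neighbours. Every vertex lies in fewer than $6k$ of these sets. Hence $|\bigcup_{v\in Y}L(v)|\geq(2k-1)|Y|$ for every finite $Y\subseteq\NN\setminus[n_0]$. Theorem~\ref{thm:hall}, applied to $2k-1$ copies of each $L(v)$, gives~\ref{for:branch}.
\end{proof}

\section{Forcing disjoint $k$-connected subgraphs}\label{sec:forcing}
The goal of this section is Lemma~\ref{lem:cohesive}: a cohesive branching graph has arbitrarily many disjoint $k$-connected subgraphs.

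Let $H$ be a branching graph. An \emph{$n$-link} is a finite non-empty $n$-light set that induces a connected subgraph of $H$. Two sets $U,W\subseteq V(H)$ are \emph{close} if for every $n\in\NN$ some $n$-link meets both, and \emph{distant} otherwise. As $k\geq2$, every vertex larger than $n$ forms an $n$-link by itself. So distant sets have finite intersection.

Let $B_n(U)$ be the union of all $n$-links that meet $U$. It contains $U\setminus[n]$, and it is closed by Proposition~\ref{prop:capture}\ref{cap:down}.

We distinguish whether or not all cones are close to each other. If they are, we grow the subgraphs in finite steps. Whenever one of them needs a new path, we use a link, and the others get past this link along vertices that it does not capture.

\begin{lem}\label{lem:close}
Let $H$ be a branching graph in which any two cones are close. Then $H$ has $t$ disjoint $k$-connected subgraphs for every $t\in\NN$.
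\end{lem}
\begin{proof}
Given disjoint finite non-empty sets $A_1,\dots,A_t\subseteq V(H)$ with union $A$, call $v\in A$ a \emph{tip} if $\cone{v}\cap A=\{v\}$. The cones of distinct tips are disjoint. We call $(A_1,\dots,A_t)$ a \emph{configuration} if, for each $i$, every vertex of $A_i$ is a tip or has at least $k$ children in $A_i$. Then every vertex of $A_i$ starts a descending path in $A_i$ that ends in a tip.

\smallskip\noindent
\textbf{Claim.} \emph{For every configuration $(A_1,\dots,A_t)$, every $i\in[t]$ and all tips $u,v\in A_i$ there is a configuration $(A_1',\dots,A_t')$ with $A_j\subseteq A_j'$ for all $j$ such that every vertex of $A_j$ has at least $k$ children in $A_j'$, and $H[A_i']$ contains a $u$--$v$~path with no inner vertex in $A$.}
\smallskip

To prove the claim, let $n:=\max A$, let $P$ be an $n$-link meeting $\cone{u}$ and $\cone{v}$, and let $m:=\max P>n$. Let $Z_i$ be the union of the cones of the tips in $A_i$ and the cones of the vertices of $P$. For $j\neq i$, let $Z_j$ be the set of vertices that can be reached from a tip in $A_j$ by a descending path containing no vertex captured by $P$.

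Since $P$ is $n$-light, $Z_j\cap A$ is the set of tips in $A_j$, for every $j\in[t]$. Moreover, every vertex of $Z_j$ has at least $k$ children in $Z_j$. The sets $Z_1,\dots,Z_t$ are disjoint. Indeed, as distinct tips have disjoint cones, we only have to rule out a vertex $z\in Z_j\cap\cone{p}$ with $j\neq i$ and $p\in P$. Such a vertex is a descendant both of $p$ and of a tip $a\in A_j$. Since $a\leq n<p$, the vertex $p$ lies on the unique descending $a$--$z$~path, contrary to $z\in Z_j$.

Let $A_j'$ consist of $A_j$, the vertices of $Z_j\cap[m]$, and those children of vertices of $Z_j\cap[m]$ that lie in $Z_j$. These sets are finite and disjoint, and every vertex of $A_j'\cap[m]$ has at least $k$ children in $A_j'$. Every vertex of $\bigcup_j A_j'$ outside $[m]$ has its parent in $[m]$. So no such vertex is a proper descendant of another, and they are all tips. Thus $(A_1',\dots,A_t')$ is a configuration. Finally, $P$ together with descending paths from $u$ and from $v$ to $P$ is a connected subset of $Z_i\cap[m]$ that meets $A$ only in $u$ and $v$. This proves the claim.

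\smallskip
We start with a configuration consisting of $t$ single vertices with disjoint cones, and run through a sequence in which every element of $V(H)\times V(H)$ occurs infinitely often. Whenever the two vertices of the current pair lie in the same set $A_i$, we follow descending paths in $A_i$ from them to tips, and apply the claim to these tips. Otherwise we keep the configuration. Let $A_i^*$ be the union of the $i$th sets of all configurations obtained. The sets $A_i^*$ are disjoint, and every vertex of $A_i^*$ has at least $k$ children in $A_i^*$. In particular, they are infinite.

Let $S\subseteq A_i^*$ with $|S|<k$, and let $x,y\in A_i^*\setminus S$. Choose children $x',y'\in A_i^*$ of $x$ and $y$ whose cones avoid $S$. The pair $(x',y')$ is treated at some step at which $A_i$ already contains $S\cup\{x',y'\}$. The two descending paths chosen at this step avoid $S$, and so does the path provided by the claim. Hence $x$ and $y$ are joined in $H[A_i^*]-S$, and $H[A_i^*]$ is $k$-connected.
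\end{proof}

It remains to deal with distant cones. The key step is that distant sets can be enlarged a little and stay distant. This resembles Efremovi\v{c}'s axiom for proximity spaces (see~\cite{naimpally}). The difficulty is that the union of two light sets need not be light.

\begin{lem}\label{lem:neighbourhood}
If $U$ and $W$ are distant sets in a branching graph, then $B_n(U)$ and $W$ are distant for some $n\in\NN$.
\end{lem}
\begin{proof}
Choose $\ell$ such that no $\ell$-link meets both $U$ and $W$. If the lemma fails, then for every $n$ some $n$-link $Q_n$ meets $W$ and $B_n(U)$. So there is an $n$-link $P_n$ that meets $U$ and $Q_n$. The set $P_n\cup Q_n$ is connected and meets $U$ and $W$, and therefore captures a vertex in $[\ell]$. Hence there are a vertex $x$ and an infinite set $J\subseteq\NN$ such that $P_n\cup Q_n$ captures $x$ for all $n\in J$.

Fix $i\in J$ with $i\geq\ell$. By Proposition~\ref{prop:capture}\ref{cap:far}, we can choose $j\in J$ so large that $P_i\cup Q_i\subseteq[j]$ and that both $P_i\cup Q_j$ and $Q_i\cup P_j$ are $i$-light.

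By Proposition~\ref{prop:capture}\ref{cap:meet}, one of the sets $P_i\cup Q_i$ and $P_j\cup Q_j$ contains a vertex $v$ captured by the other. The first set captures only vertices in $[j]$, while the second avoids $[j]$. So $v$ lies in $P_i\cup Q_i$ and is captured by $P_j\cup Q_j$. As $v\in[j]$, neither $P_j$ nor $Q_j$ captures $v$ on its own. By Proposition~\ref{prop:capture}\ref{cap:local}, both of them meet $\cone{v}$.

If $v\in P_i$, add to $P_i\cup Q_j$ a descending path from $v$ to $Q_j$. If $v\in Q_i$, add to $Q_i\cup P_j$ a descending path from $v$ to $P_j$. In either case the resulting set is connected and meets $U$ and $W$. It is $i$-light by Proposition~\ref{prop:capture}\ref{cap:down}, which contradicts the choice of $\ell$.
\end{proof}

In a cohesive branching graph, two such enlargements suffice to provide connections that survive the deletion of any finite set:

\begin{lem}\label{lem:thicken}
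Let $U$ and $W$ be distant non-empty closed sets in a cohesive branching graph $H$. Then there are a closed set $U'$ distant from $W$ and a number $m_0$ with $U\setminus[m_0]\subseteq U'$ such that the following holds for every $m\geq m_0$. If two vertices of $U\setminus[m]$ lie in the same component of $H[U']-[m_0]$, then they lie in the same component of $H[U']-[m]$.
\end{lem}
\begin{proof}
Applying Lemma~\ref{lem:neighbourhood} twice, we find $n$ and $n'$ such that $U^*:=B_n(U)$ and $U':=B_{n'}(U^*)$ are distant from $W$. Let $m\geq n,n'$ be so large that $[m]$ contains all children of vertices in $[n']$. Then
\[
U\setminus[m]\subseteq U^*\setminus[m]\subseteq U'.
\]
A set of two vertices captures only its elements and possibly their common parent. So any two adjacent vertices of $H-[m]$ form an $n'$-link.

We show that at most $n$ components of $H[U']-[m]$ meet $U$. Let $D$ be such a component and let $u\in V(D)\cap U$. Since $W$ is infinite, $U^*\cap W$ is finite and $H-[m]$ is connected, there is a path in $H-[m]$ from $u$ to a vertex outside $U^*$. Its vertex set is not $n$-light. Let $P$ be its shortest initial segment whose vertex set is not $n$-light. Then $P$ has at least two vertices. Without its last vertex it is an $n$-link meeting $U$, and thus lies in $U^*\setminus[m]$. Its last two vertices form an $n'$-link meeting $U^*$. Hence $V(P)\subseteq U'$, and so $P\subseteq D$.

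Thus every component meeting $U$ contains a finite set that captures a vertex in $[n]$. If the sets in two components capture the same vertex, then by Proposition~\ref{prop:capture}\ref{cap:local} and~\ref{cap:meet} a vertex of one component has a descendant in the other. Since components are closed, they coincide. This proves the bound.

A component of $H[U']-[m]$ that meets $U$ contains infinitely many vertices of $U$, as both sets are closed. So for every $m'\geq m$ it contains at least one component of $H[U']-[m']$ that meets $U$. The number of components meeting $U$ is therefore non-decreasing and bounded for large $m$. Choose $m_0$ so large that all of the above applies and that this number is constant for $m\geq m_0$. Then each component of $H[U']-[m_0]$ meeting $U$ contains exactly one component of $H[U']-[m]$ meeting $U$, as required.
\end{proof}

\begin{lem}\label{lem:distant}
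A cohesive branching graph $H$ with two distant cones has two disjoint cohesive sets.
\end{lem}
\begin{proof}
Let $U_0$ and $W_0$ be distant cones. Given distant non-empty closed sets $U_j$ and $W_j$, apply Lemma~\ref{lem:thicken} to $(U_j,W_j)$ to obtain a set $U_{j+1}$ and a number $m_j$. Then apply it to $(W_j,U_{j+1})$ to obtain $W_{j+1}$. The sets $U_{j+1}$ and $W_{j+1}$ are again distant, non-empty and closed.

For $i,j\leq\ell$, all but finitely many vertices of $U_i\cap W_j$ lie in the finite set $U_\ell\cap W_\ell$. Being finite and closed, $U_i\cap W_j$ is empty. So $\bigcup_jU_j$ and $\bigcup_jW_j$ are disjoint. We find a cohesive set in the former, and the same argument works for the latter.

Fix a descending ray $R$ in $U_0$. It has a tail in every $U_j$. Let $D_j$ be the vertex set of the component of $H[U_{j+1}]-[m_j]$ that contains a tail of $R$, and put
\[
A_j:=U_j\cap D_j\qquad\text{and}\qquad A:=\bigcup_{j\geq0}A_j.
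\]
Each $A_j$ is closed and contains a tail of $R$, so $A$ is closed and non-empty. It remains to show, for every $m$, that each vertex $v\in A\setminus[m]$ is joined in $H[A]-[m]$ to a tail of $R$.

Let $v\in A_j$ and put $m':=\max\{m,m_j,m_{j+1}\}$. A descending path in $A_j\setminus[m]$ leads from $v$ to a vertex $v'>m'$. Let $R'$ be a tail of $R$ in $A_j\setminus[m']$. Both $v'$ and the first vertex of $R'$ lie in $U_j\setminus[m']$ and in $D_j$. By the choice of $m_j$, they are joined by a path $P$ in $H[U_{j+1}]-[m']$. The connected graph $P\cup R'$ contains a tail of $R$, and its vertices lie in $U_{j+1}\setminus[m_{j+1}]\subseteq U_{j+2}$. Hence they lie in $U_{j+1}\cap D_{j+1}=A_{j+1}$. So $v$ is joined to $R'$ in $H[A]-[m]$.
\end{proof}

\begin{lem}\label{lem:cohesive}
Every cohesive branching graph $H$ has $t$ disjoint $k$-connected subgraphs for every $t\in\NN$.
\end{lem}
\begin{proof}
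We use induction on $t$. The case $t=1$ is Observation~\ref{obs:cohesive}, so let $t\geq2$. If any two cones of $H$ are close, apply Lemma~\ref{lem:close}. Otherwise Lemma~\ref{lem:distant} gives disjoint cohesive sets $A$ and $A'$. Then $H[A]$ is $k$-connected by Observation~\ref{obs:cohesive}, and $H[A']$ has $t-1$ disjoint $k$-connected subgraphs by induction.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:disjoint}}\label{sec:proof}
We now combine the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Put $s:=0$ if $G$ is locally finite and $s:=tk$ otherwise, and let $K:=s+12k^2$. Then $G$ is $K$-connected. We may assume that $G$ is countable. Indeed, start with a countably infinite set of vertices and, in $\omega$ rounds, add $K$ independent paths between any two vertices chosen so far. The union is a countably infinite $K$-connected subgraph, and we work in it with the same value of $s$.

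Suppose that $G$ does not have $t$ disjoint $k$-connected subgraphs. Let $X$ be the union of the vertex sets of a maximal family of disjoint finite $k$-connected subgraphs. Then $X$ is finite, and $G-X$ has no finite $k$-connected subgraph.

Only finitely many vertices have more than $s$ neighbours in $X$. For $s=0$ this follows from local finiteness. For $s=tk$, infinitely many such vertices would yield a $K_{tk,tk}$, which contains $t$ disjoint copies of the $k$-connected graph $K_{k,k}$. So Lemma~\ref{lem:forest} applies. Identify $V(G)$ with $\NN$, and choose $n_0$ and the children accordingly. For $n\geq n_0$ all components of $G-[n]$ are closed and hence infinite. Thus, for $m\geq n$, each of them contains a component of $G-[m]$.

\smallskip\noindent
\textbf{If $G-[n]$ has fewer than $t$ components for all $n\geq n_0$:}
The number of components is constant from some $n_1\geq n_0$ on. Then every component of $G-[n_1]$ is a cohesive branching graph, and Lemma~\ref{lem:cohesive} gives a contradiction.

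\smallskip\noindent
\textbf{If $G-[n_1]$ has distinct components $R_1,\dots,R_t$ for some $n_1\geq n_0$:}
By a \emph{region} we mean the vertex set of a component of $G-[n]$ for some $n\geq n_1$. For each $i\in[t]$ choose a region $C_i\subseteq V(R_i)$ for which $S_i:=N(C_i)\cap[n_1]$ is as small as possible. Then every region $C\subseteq C_i$ satisfies $N(C)\cap[n_1]=S_i$. If $s=0$, then $N([n_1])$ is finite and so $S_i=\emptyset$. Hence, for either value of $s$, we have $|S_i|\geq tk$ or $|S_i|\leq s$.

For the indices $i$ with $|S_i|\geq tk$, choose pairwise disjoint sets $S_i'\subseteq S_i$ of size $k$. We show that $G[C_i\cup S_i']$ is $k$-connected. Let $T$ be a set of fewer than $k$ vertices and let $v\in C_i\setminus T$. Some child of $v$ has a cone that avoids $T$. For large $n$, this cone meets a component of $G-[n]$ that lies in $C_i\setminus T$. All vertices of $S_i'$ have neighbours in this component. So $v$ is joined in $G[C_i\cup S_i']-T$ to every vertex of the non-empty set $S_i'\setminus T$, and this graph is connected.

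For the other indices $i$ we have $|S_i|\leq s$, and we find a $k$-connected subgraph inside $R_i$. The set $N(C_i)$ is finite and lies in $V(R_i)\cup S_i$. Let $D$ be the set of vertices in $N(C_i)\cap V(R_i)$ with infinitely many neighbours in $C_i$, and let $Q:=G[C_i\cup D]$. A region contains all larger neighbours of its vertices. So $Q$ has minimum degree at least $6k(2k-1)\geq 2k^2$, by Lemma~\ref{lem:forest}\ref{for:degree}.

Let $I$ consist of $D$ and all vertices of $C_i$ with a neighbour in $V(R_i)\setminus V(Q)$. This set is finite by the choice of $D$. If $Y\subseteq V(Q)\setminus I$ is non-empty, then $N_G(Y)\subseteq N_Q(Y)\cup S_i$. The set $N_G(Y)$ avoids $R_j$ and separates it from $Y$, for any $j\neq i$. Therefore $|N_Q(Y)|\geq K-s=12k^2$. By Proposition~\ref{prop:criterion}, $Q$ has a $k$-connected subgraph.

The $t$ subgraphs found are disjoint, a contradiction.
\end{proof}

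\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:disjoint}, the graph has $t$ disjoint $k$-connected subgraphs. As $tk+12k^2>t(k-1)$, Proposition~\ref{prop:extend} yields the partition.
\end{proof}

\section{The limits of Theorem~\ref{thm:main}}\label{sec:necessity}
For fixed $k$, the connectivity in Theorem~\ref{thm:main} is optimal up to an additive constant:

\begin{prop}
For all $k,t\geq2$ there is an infinite $(tk-1)$-connected graph without $t$ disjoint $k$-connected subgraphs.
\end{prop}
\begin{proof}
Take $K_{tk-1,\aleph_0}$. A $k$-connected subgraph has minimum degree at least $k$, so it uses at least $k$ vertices of the finite side.
\end{proof}

The next example shows that the subgraphs in Theorem~\ref{thm:disjoint} cannot in general be finite. It also shows that the theorem of K\"uhn and Osthus~\cite{kuhnosthus} does not extend to infinite graphs for any $k\geq3$.

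\begin{prop}
For every $\ell\geq2$ there is a locally finite $\ell$-connected graph $G$ such that
\begin{itemize}
\item $G$ has no finite $6$-connected subgraph, and
\item there are no disjoint sets $A,B\subseteq V(G)$ for which $G[A]$ is $3$-connected, $G[B]$ is connected and every vertex of $A$ has a neighbour in $B$.
\end{itemize}
\end{prop}
\begin{proof}
Draw the rooted tree in which every vertex has $\ell$ children in the plane, and obtain $G$ by joining the vertices of each level, from left to right, by a path. After deleting fewer than $\ell$ vertices, every remaining vertex has a child whose subtree is untouched, and all sufficiently deep levels are untouched. So $G$ is $\ell$-connected. Its finite subgraphs are planar, so none of them is $6$-connected.

Suppose that $A$ and $B$ are as in the second statement, and let $v\in A$. The graph $G[A]-v$ contains a cycle, and by Menger's theorem $G[A]$ contains a fan of three paths from $v$ to this cycle. This gives a subdivision of $K_4$. Some finite connected subgraph of $G[B]$ contains a neighbour of each of its four branch vertices. So a finite subgraph of $G$ has a $K_5$ minor, contradicting planarity.
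\end{proof}

For two parts, our bound is quadratic in $k$, whereas Hajnal's bound for finite graphs is linear. We do not know whether the term $12k^2$ in Theorem~\ref{thm:main} can be replaced by $O(k)$.

\end{document}
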